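# On Higher-Order Games vs One-Player Games, Beyond Reachability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asada, Katsura and Kobayashi gave translations between order-$n$ reachability games and order-$(n+1)$ may-reachability, formulated in higher-order fixpoint logic. Their theorem allows only least fixpoints and treats the size of types as a constant. Its order-decreasing half also requires $\beta$-normal input. We remove all three restrictions. Every disjunctive formula of order $n+1$, with any alternation of least and greatest fixpoints, has an equivalent formula of order $n$ and quadratic size. We also identify an order-$n$ fragment that is exactly as expressive as the disjunctive formulas of order $n+1$, with polynomial-time translations both ways. The translations are correct over arbitrary data domains. We apply them to linear-time verification and show that the shift by one order is optimal for $n\ge1$.

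## 1. Introduction

This paper studies games whose arenas are given by simply-typed, call-by-name, higher-order programs with data. Such a game can be written as a formula of higher-order fixpoint logic (HFL) [10, 21]. Disjunctions are the player's moves, conjunctions are the opponent's moves, and the fixpoint operators $\mu$ and $\nu$ determine who wins an infinite play. Formulas without $\nu$ describe reachability games, and *disjunctive* formulas describe one-player games.

Asada, Katsura and Kobayashi [2] proved that the opponent can be traded for one type order. They gave polynomial-time translations, over the integers, between formulas of order $n$ and disjunctive formulas of order $n+1$. Their theorem has three restrictions.

1. Greatest fixpoints are excluded, so properties such as fair non-termination are not covered.
2. The size of types is a fixed parameter. Their translation of types is exponential in the order.
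3. The input of the order-decreasing translation must be $\beta$-normal.

We give an order-decreasing translation with none of these restrictions. Its output has quadratic size, uniformly in the order and the types, and it keeps the signs and the nesting of all fixpoints. To our knowledge, with infinite data such a reduction for properties of infinite runs was known only from order 1 to order 0 [8].

With greatest fixpoints, the unrestricted converse is false: there is no computable reduction from order-0 games to one-player games of any order. We recover an exact correspondence with the *$\nu$-linear* formulas, in which every left conjunct starts a reachability game. This class contains all $\nu$-free formulas, so the correspondence includes both halves of the theorem of [2].

The order-decreasing translation replaces each continuation argument by a guess of whether it will be called, and with which values. Guesses of this kind occur in the finite-data constructions of Walukiewicz [22] and Parys [14, 15]. Here the guess is passed as data, and no subformula is duplicated. The correctness proof of [2] uses finite unfoldings, which do not determine greatest fixpoints. We use instead a logical relation between runs of the source and values of the target.

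We require the translations to preserve truth in *every* data structure. Over the integers alone, one could lower the order by coding an interpreter into arithmetic. The stronger requirement excludes such coding, and under it the shift by one order is optimal.

Section 2 introduces the logic and states the main theorem. Sections 3 and 4 give the order-increasing and order-decreasing translations. Section 5 applies them to fair runs and proves the two negative results. Section 6 discusses related work, and Section 7 concludes.

## 2. HFL and Games

### 2.1. Syntax

Fix a first-order signature containing equality and constants $0$ and $1$. Let $e$ range over its terms (*data terms*) and $a$ over its atomic formulas. Types and formulas are given by

$$\kappa::=\mathtt D\mid\tau\qquad\qquad\tau::=\star\mid\kappa\to\tau$$

$$\varphi::=a\mid x\mid\varphi\lor\varphi\mid\varphi\land\varphi\mid\exists z.\varphi\mid\lambda x^\kappa.\varphi\mid\varphi\,\varphi\mid\varphi\,e\mid\mu x^\tau.\varphi\mid\nu x^\tau.\varphi .$$

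Here $\mathtt D$ is the type of data and $\star$ that of propositions. Formulas are simply typed. The connectives and $\exists$ operate on $\star$, quantified variables have type $\mathtt D$, and a fixpoint formula has the same type as its variable and its body.

We write $\sigma$ for $\mu$ or $\nu$, and $\alpha,\beta$ for arguments, that is, formulas or data terms. A tilde denotes a sequence. We put $\mathtt{true}:=(0=0)$ and $\mathtt{false}:=(0=1)$. A *sentence* is a closed formula of type $\star$.

Following [2], we set

$$\mathrm{ord}(\mathtt D)=-1,\qquad\mathrm{ord}(\star)=0,\qquad\mathrm{ord}(\kappa\to\tau)=\max(\mathrm{ord}(\kappa)+1,\mathrm{ord}(\tau)).$$

The types of order 0 are $\pi_\ell:=\mathtt D^\ell\to\star$ for $\ell\ge0$. The *order* of a formula is the largest order of the type of a fixpoint in it, or 0 if there is none. Its *size* $|\varphi|$ is its number of symbols, including type annotations. The type of any subformula of a sentence $\varphi$ has size $O(|\varphi|)$.

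A formula is *disjunctive* if all its conjunctions have the form $a\land\varphi$. We call such conjunctions *guards*.

**Definition 2.1.** Split $\star$ into two ground types $\star_0$ and $\star_1$, and refine the typing rules as follows.

- An atom has either ground type.
- The operators $\lor$ and $\exists$ take operands of type $\star_s$ to $\star_s$.
- The formula $\varphi\land\psi$ has type $\star_s$ if $\varphi:\star_0$ and $\psi:\star_s$.
- The binder $\nu x^\tau$ is allowed only if $\tau$ ends in $\star_1$.

A sentence is *$\nu$-linear* if its annotations can be subscripted so that it has type $\star_0$ or $\star_1$.

Every $\nu$-free sentence is $\nu$-linear: use $\star_0$ throughout. Suitable subscripts can be found in polynomial time, since the rules only impose equations among subscripts and constants.

### 2.2. Semantics of HFL Formulas

A *structure* $A$ interprets the signature, with equality as identity and with $0\ne1$. We interpret $\mathtt D$ by $A$, discretely ordered, and $\star$ by $\{\bot\sqsubset\top\}$. We interpret $\kappa\to\tau$ by the monotone functions, ordered pointwise. Each $[\![\tau]\!]$ is a complete lattice with pointwise joins and meets.

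The value $[\![\varphi]\!]\rho$ under a valuation $\rho$ is defined as usual, with $\mu$ and $\nu$ denoting least and greatest fixpoints. Two sentences are *equivalent* if they have the same value in every structure. In the proofs, $A$ is arbitrary but fixed, and its elements may be used as constants.

For a monotone map $F$ and an ordinal $\gamma$, the approximants are

$$\mu^\gamma F=\bigvee_{\gamma'<\gamma}F(\mu^{\gamma'}F),\qquad\nu^\gamma F=\bigwedge_{\gamma'<\gamma}F(\nu^{\gamma'}F).$$

Fix an ordinal $\Omega$ whose cardinality exceeds that of every $[\![\tau]\!]$. Then $\mu^\Omega F$ and $\nu^\Omega F$ are the least and greatest fixpoints of $F$.

The logic HFL(Z), without modalities, is the case $A=(\mathbf Z,+,\times,\le)$ with all integer constants. Its $\nu$-free part is the logic $\mu$HFL(Z) of [2]. There, equality abbreviates two inequalities, and $\exists z.\varphi$ abbreviates $(\mu x.\lambda z.\,\varphi\lor x(z-1)\lor x(z+1))\,0$. Expanding these abbreviations costs a constant factor in size. It preserves the order, disjunctivity, $\nu$-freeness and $\nu$-linearity.

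### 2.3. Relationship with Games

In a $\nu$-linear sentence, the opponent at $\varphi\land\psi$ either continues with $\psi$ or challenges $\varphi$. A challenge starts a reachability game, since no $\nu$ can be unfolded at type $\star_0$.

In a disjunctive sentence, plays are reduction sequences. For the proofs we allow a binder to be *annotated* with an ordinal, as in $\sigma^\gamma x.\varphi$, which denotes the corresponding approximant. The idea goes back to the signatures of Streett and Emerson [17]. Disjunctive sentences reduce, at the root only, by these rules:

$$\begin{aligned}
\varphi_1\lor\varphi_2&\longrightarrow\varphi_i&&(i=1,2)\\
a\land\varphi&\longrightarrow\varphi&&(a\text{ is true})\\
\exists z.\varphi&\longrightarrow[d/z]\varphi&&(d\in A)\\
(\lambda x.\varphi)\,\beta\,\tilde\alpha&\longrightarrow([\beta/x]\varphi)\,\tilde\alpha\\
(\sigma x.\varphi)\,\tilde\alpha&\longrightarrow([\sigma x.\varphi/x]\varphi)\,\tilde\alpha\\
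(\sigma^\gamma x.\varphi)\,\tilde\alpha&\longrightarrow([\sigma^{\gamma'}x.\varphi/x]\varphi)\,\tilde\alpha&&(\gamma'<\gamma).
\end{aligned}$$

A *run* is a reduction sequence. It is *successful* if it is finite and ends in a true atom. A sentence is *live* if it has a successful or an infinite run. A disjunctive formula is *ranked* if every $\mu$ in it is annotated and no $\nu$ is.

**Lemma 2.2.** Let $\varphi$ be a disjunctive sentence, possibly annotated.

(a) Suppose $\varphi$ is not an atom. If its head is an annotated $\nu$, then $\varphi$ is true iff all its reducts are true. Otherwise, $\varphi$ is true iff some reduct is true.

(b) Suppose no $\nu$ in $\varphi$ is annotated. If $\varphi$ has a successful run, it is true. If it is true, it is live.

*Proof.* Part (a) follows rule by rule from the semantics, the fixpoint equations and the definition of approximants. For (b), apply (a) backwards along the successful run, or use (a) to choose true reducts repeatedly. ∎

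Formulas are unannotated unless stated otherwise.

### 2.4. Main Theorem

**Theorem 2.3.** There are polynomial-time translations $(\cdot)^\#$, $(\cdot)^\flat$ and $(\cdot)^\natural$ with the following properties for all $n\ge0$.

(i) If $\varphi$ is a $\nu$-linear sentence of order $n$, then $\varphi^\#$ is an equivalent disjunctive sentence of order at most $n+1$ and size $O(|\varphi|)$.

(ii) If $\varphi$ is a disjunctive sentence of order $n+1$, then $\varphi^\flat$ is an equivalent sentence of order $n$ and size $O(|\varphi|^2)$. Its fixpoints have the same signs and nesting as those of $\varphi$.

(iii) For the same $\varphi$, the sentence $\varphi^\natural$ is equivalent to $\varphi$, is $\nu$-linear, and has order at most $n$ and size $O(|\varphi|^3)$.

All three translations preserve $\nu$-freeness. The polynomials and constants do not depend on $n$ or on the types in $\varphi$.

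For $\nu$-free sentences over $\mathbf Z$, parts (i) and (ii) give the main theorem of [2] without its assumptions on types and $\beta$-redexes. Parts (i) and (iii) extend the two-way correspondence to arbitrary fixpoints.

## 3. From Order-$n$ $\nu$-Linear Games to Order-$(n+1)$ One-Player Games

This direction adapts the translation of [2, Section 3], which turns conjunction into sequential composition. We give a continuation only to propositions of type $\star_0$.

On types, put $\star_0^\#=\star\to\star$, $\star_1^\#=\star$, $\mathtt D^\#=\mathtt D$ and $(\kappa\to\tau)^\#=\kappa^\#\to\tau^\#$. Given a typing as in Definition 2.1, define $\lceil\cdot\rceil$ at type $\star_0$ by

$$\begin{aligned}
\lceil a\rceil&=\lambda k.\,a\land k,&\lceil\varphi\lor\psi\rceil&=\lambda k.\,\lceil\varphi\rceil k\lor\lceil\psi\rceil k,\\
\lceil\exists z.\varphi\rceil&=\lambda k.\,\exists z.\lceil\varphi\rceil k,&\lceil\varphi\land\psi\rceil&=\lambda k.\,\lceil\varphi\rceil(\lceil\psi\rceil k).
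\end{aligned}$$

At type $\star_1$, put $\lceil\varphi\land\psi\rceil=\lceil\varphi\rceil\,\lceil\psi\rceil$. All other cases are homomorphic. Let $\varphi^\#$ be $\lceil\varphi\rceil\,\mathtt{true}$ if $\varphi:\star_0$, and $\lceil\varphi\rceil$ if $\varphi:\star_1$.

*Proof of Theorem 2.3(i).* The translation takes type $\tau$ to $\tau^\#$, and $\mathrm{ord}(\tau^\#)\le\mathrm{ord}(\tau)+1$. Its output is disjunctive and has linear size.

Define a relation $\sim$ between source and target values. At $\mathtt D$ and $\star_1$ it is equality. At $\star_0$ it is $\{(\bot,\lambda k.\bot),(\top,\lambda k.k)\}$. Two functions are related if they send related arguments to related results. By induction on types, $\sim$ is closed under arbitrary componentwise joins at every predicate type. It is also closed under arbitrary componentwise meets at every type ending in $\star_1$.

By induction on the typing, related valuations give $[\![\varphi]\!]\rho\sim[\![\lceil\varphi\rceil]\!]\rho'$. For a conjunction, the translated left conjunct is the identity if that conjunct is true, and is constantly $\bot$ otherwise. This gives the claim at both ground types.

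For a fixpoint, the two bodies define related maps $F$ and $G$. Transfinite induction gives $\sigma^\gamma F\sim\sigma^\gamma G$, using joins for $\mu$ and meets for $\nu$. Meets are available because the type of a $\nu$ ends in $\star_1$. The other cases are immediate. For a sentence we obtain $[\![\varphi]\!]=[\![\varphi^\#]\!]$. ∎

## 4. From Order-$(n+1)$ One-Player Games to Order-$n$ Games

We explain $(\cdot)^\flat$ at order 1 in Section 4.1, define it in Section 4.2, and prove it correct in Section 4.3. Section 4.4 refines it to $(\cdot)^\natural$.

### 4.1. Intuitions for the Order-1 Case

Consider a run of $\varphi\,\psi$, where $\psi:\mathtt D\to\star$. If the run calls $\psi$, the whole configuration becomes $\psi\,e$, so this argument is called at most once. The player can therefore announce in advance a flag $b$, saying whether the call will occur, and the value $u$ to be passed. The opponent checks either that $\varphi$ wins with a continuation accepting only the announced call, or that $\psi\,u$ is true. In the first check, the continuation is described by the data $b,u$.

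**Example 4.1.** Let

$$F\,x\,k=_\nu(x\le0\land k\,x)\lor\bigl(x>0\land F\,(x-2)\,(\lambda y.F\,(y+3)\,k)\bigr).$$

The sentence $F\,1\,(\lambda y.\mathtt{false})$ is true. It has an infinite run on which $x$ cycles through $1,-1,2,0,3$. After simplification, the translated equation is

$$\begin{aligned}
F\,x\,b\,u=_\nu{}&(x\le0\land b=1\land x=u)\\
&\lor\bigl(x>0\land\exists b',u'.\,F\,(x-2)\,b'\,u'\land(b'=0\lor K)\bigr),
\end{aligned}$$

where $K$ is $\exists b'',u''.\,F\,(u'+3)\,b''\,u''\land(b''=0\lor(b=1\land u''=u))$. It has order 0. The triples $(1,0,0)$, $(2,0,0)$, $(3,0,0)$, $(-1,1,-1)$ and $(0,1,0)$ form a post-fixpoint. Hence the translated sentence, which simplifies to $\exists u.F\,1\,0\,u$, is true.

### 4.2. Translation for the General Case

The same device works at every order. It applies to all order-0 arguments, including those that precede higher-order arguments or are captured in closures. For $\tilde u=u_1,\dots,u_\ell$, put

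$$\delta(b,\tilde u):=\lambda v_1\cdots v_\ell.\ b=1\land(v_1=u_1\land(\cdots\land(v_\ell=u_\ell\land\mathtt{true}))).$$

This disjunctive formula denotes $\{\tilde u\}$ if $b=1$, and the empty predicate otherwise. We write $\delta_0$ for $\delta(0,\tilde0)$.

Types are translated by $\mathtt D^\flat=\mathtt D$, $\star^\flat=\star$ and

$$(\pi_\ell\to\tau)^\flat=\mathtt D^{\ell+1}\to\tau^\flat,\qquad(\kappa\to\tau)^\flat=\kappa^\flat\to\tau^\flat\quad\text{if }\mathrm{ord}(\kappa)\ne0.$$

In particular, $\pi_\ell^\flat=\pi_\ell$. On formulas, $(\cdot)^\flat$ is homomorphic except in two cases:

$$\begin{aligned}
(\lambda x^{\pi_\ell}.\varphi)^\flat&=\lambda b.\lambda\tilde u.\,[\delta(b,\tilde u)/x]\varphi^\flat,\\
(\varphi\,\psi)^\flat&=\lambda\tilde y.\,\exists b.\exists\tilde u.\ \varphi^\flat\,b\,\tilde u\,\tilde y\land(b=0\lor\psi^\flat\,\tilde u)\qquad\text{if }\psi:\pi_\ell .
\end{aligned}$$

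The variables $b,\tilde u,\tilde y$ are fresh, and $\tilde y$ supplies all remaining arguments. Fixpoints are translated by $(\sigma x^\tau.\varphi)^\flat=\sigma x^{\tau^\flat}.\varphi^\flat$. Any ordinal annotations are erased.

**Lemma 4.2.** The translation takes formulas of type $\tau$ to formulas of type $\tau^\flat$, and $\mathrm{ord}(\tau^\flat)=\max(0,\mathrm{ord}(\tau)-1)$. For a sentence $\varphi$, the sentence $\varphi^\flat$ has size $O(|\varphi|^2)$ and is computable in polynomial time.

*Proof.* The first two claims follow by induction on formulas and on types. Each subformula is translated once, and each clause adds a number of symbols linear in the types involved. Since $\delta$ contains no predicate variable, each variable occurrence is replaced at most once. Thus each symbol of $\varphi$ contributes $O(|\varphi|)$ symbols. ∎

The lemma also covers the types of $\lambda$-bound variables, so the lost order is not hidden in $\beta$-redexes.

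### 4.3. Correctness

**Theorem 4.3.** Every disjunctive sentence $\varphi$ is equivalent to $\varphi^\flat$.

We use one logical relation for each implication. Let $g\in[\![\tau^\flat]\!]$. The relation $g\preceq f$ compares $g$ with a value $f\in[\![\tau]\!]$. The relation $\psi\lhd g$ compares it with a closed ranked formula $\psi:\tau$.

Both relations are defined by induction on $\tau=\kappa_1\to\cdots\to\kappa_m\to\star$. A *test* for $\tau$ is a pair consisting of a source argument list and a target argument list. It is formed by choosing one entry for each $\kappa_i$ from the following table.

| $\kappa_i$ | $\preceq$-test (source; target) | $\lhd$-test (source; target) |
|---|---|---|
| $\mathtt D$ | $d$; $d$ | a closed term $e$; its value |
| $\pi_\ell$ | $[\![\delta(b,\tilde u)]\!]$; $b,\tilde u$ | $\delta(b,\tilde u)$; $b,\tilde u$ |
| order $\ge1$ | $f'$; $g'$, where $g'\preceq f'$ | $\psi'$; $g'$, where $\psi'\lhd g'$ |

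Here $d$, $b$ and the components of $\tilde u$ range over $A$. We define:

- $g\preceq f$ if, for every $\preceq$-test $(\tilde v;\tilde w)$, $g\,\tilde w=\top$ implies $f\,\tilde v=\top$;
- $\psi\lhd g$ if, for every $\lhd$-test $(\tilde\alpha;\tilde w)$, liveness of $\psi\,\tilde\alpha$ implies $g\,\tilde w=\top$.

The definitions give the following properties directly.

- **(P1)** At types of order 0, $\preceq$ is $\sqsubseteq$. At every type, $\preceq$ is upward closed in $f$ and closed under arbitrary componentwise joins and meets.
- **(P2)** For fixed $\psi$, the set $\{g\mid\psi\lhd g\}$ is upward closed and closed under arbitrary meets.

#### 4.3.1. Soundness

**Lemma 4.4.** Suppose that $\rho'$ and $\rho$ agree on data variables, and that $\rho'(x)\preceq\rho(x)$ for all predicate variables $x$. Then $[\![\varphi^\flat]\!]\rho'\preceq[\![\varphi]\!]\rho$.

*Proof.* We use induction on $\varphi$. Variables, atoms, connectives and $\exists$ are immediate. So are abstraction and application with an argument not of order 0, since a test for $\kappa\to\tau$ is an entry for $\kappa$ followed by a test for $\tau$.

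*Case $\lambda x^{\pi_\ell}.\varphi_1$.* A test begins with $[\![\delta(b,\tilde u)]\!]$ on the source side and $b,\tilde u$ on the target side. Both sides then bind $x$ to $[\![\delta(b,\tilde u)]\!]$. This value is related to itself by (P1), so the induction hypothesis applies.

*Case $\varphi_1\,\psi$ with $\psi:\pi_\ell$.* Take a test $(\tilde v;\tilde w)$, and suppose the target is true at $\tilde w$ with witnesses $b,\tilde u$. The hypothesis for $\varphi_1$ gives

$$[\![\varphi_1]\!]\rho\ [\![\delta(b,\tilde u)]\!]\ \tilde v=\top .$$

By monotonicity it suffices to show $[\![\delta(b,\tilde u)]\!]\sqsubseteq[\![\psi]\!]\rho$. If $b\ne1$, the left side is empty. If $b=1$, then $[\![\psi^\flat]\!]\rho'\,\tilde u=\top$, and the hypothesis for $\psi$ gives $[\![\psi]\!]\rho\,\tilde u=\top$.

*Case $\sigma x.\varphi_1$.* Let $F$ and $G$ be the maps defined by the source and target bodies. By the induction hypothesis, $g\preceq f$ implies $G(g)\preceq F(f)$. By (P1) and transfinite induction, $\sigma^\gamma G\preceq\sigma^\gamma F$ for all $\gamma$. Take $\gamma=\Omega$. ∎

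#### 4.3.2. Completeness

The converse depends on disjunctivity. For instance, $(\lambda k.\,k\,0\land k\,1)(\lambda v.\mathtt{true})$ is true but its translation is false. The property we need is the following.

**Lemma 4.5 (single call).** Let $\chi:\star$ be ranked, with no free variable other than $x:\pi_\ell$. Let $\psi:\pi_\ell$ be closed and ranked. If $[\psi/x]\chi$ is live, then one of the following holds.

(a) $[\delta_0/x]\chi$ is live.

(b) There are closed data terms $\tilde e$, with values $\tilde u$, such that $\psi\,\tilde e$ is live and $[\delta(1,\tilde u)/x]\chi$ has a successful run.

*Proof.* Let the reduction rules act also on formulas with $x$ free, where $x\,\tilde e$ has no reduct. Suppose $\chi':\star$ is not of the form $x\,\tilde e$. Since $x$ takes only data arguments, the head of $\chi'$ is not $x$. Hence, for every closed $\xi$, the reducts of $[\xi/x]\chi'$ are exactly the formulas $[\xi/x]\chi''$ with $\chi'\longrightarrow\chi''$. Moreover, $[\xi/x]\chi'$ is an atom only if $\chi'$ is that atom.

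A successful or infinite run of $[\psi/x]\chi$ therefore lifts to a run of $\chi$, until a formula $x\,\tilde e$ is reached. If none is reached, substituting $\delta_0$ into the lifted run gives (a). Otherwise $\psi\,\tilde e$ lies on the original run, so it is live. In addition,

$$[\delta(1,\tilde u)/x]\chi\longrightarrow^*\delta(1,\tilde u)\,\tilde e\longrightarrow^*\mathtt{true},$$

which gives (b). ∎

Write $\theta\lhd\rho$ if the substitution $\theta$ maps each data variable $z$ to a closed term of value $\rho(z)$, and each predicate variable $x$ to a closed ranked formula with $\theta x\lhd\rho(x)$.

**Lemma 4.6.** If $\varphi$ is ranked and $\theta\lhd\rho$, then $\theta\varphi\lhd[\![\varphi^\flat]\!]\rho$.

*Proof.* We use induction on $\varphi$. Note that a live atom is true, and every other live sentence has a live reduct.

*Variables, atoms, $\lor$, guards and $\exists$.* Variables and atoms are immediate. A live disjunction has a live disjunct. A live guard has a true atom and a live body. A live existential sentence has a live instance. In each case the induction hypothesis gives the claim.

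*Abstraction.* A test for $\lambda x.\varphi_1$ has a source list $\beta\,\tilde\alpha$. The only reduct of $(\theta\varphi)\,\beta\,\tilde\alpha$ is $(\theta[x\mapsto\beta]\varphi_1)\,\tilde\alpha$. If $x$ does not have order 0, extend $\rho$ by the first target argument and apply the induction hypothesis.

If $x$ has order 0, then $\beta=\delta(b,\tilde u)$, and the target binds $x$ to $[\![\delta(b,\tilde u)]\!]$. The sentence $\delta(b,\tilde u)\,\tilde e$ is live only if all its guards hold. Thus $\delta(b,\tilde u)\lhd[\![\delta(b,\tilde u)]\!]$, and the induction hypothesis again applies.

*Application to an argument not of order 0.* The instantiated argument and its target value form an entry of the table; for a predicate argument this is the induction hypothesis. Prefix this entry to the given test, and use the hypothesis for the function.

*Application $\varphi_1\,\psi$ with $\psi:\pi_\ell$.* Put $g=[\![\varphi_1^\flat]\!]\rho$. Take a test $(\tilde\alpha;\tilde w)$ such that $(\theta\varphi_1)(\theta\psi)\,\tilde\alpha$ is live. Apply Lemma 4.5 to $\chi=(\theta\varphi_1)\,x\,\tilde\alpha$ and $\theta\psi$.

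In case (a), the hypothesis for $\varphi_1$ gives $g\,0\,\tilde0\,\tilde w=\top$. In case (b), it gives $g\,1\,\tilde u\,\tilde w=\top$, and the hypothesis for $\psi$ gives $[\![\psi^\flat]\!]\rho\,\tilde u=\top$. Either way we have witnesses for the quantifiers in $(\varphi_1\psi)^\flat$.

*Fixpoints.* Let $x$ be the bound variable and $\varphi_1$ the body. Put $G(g)=[\![\varphi_1^\flat]\!]\rho[x\mapsto g]$. The induction hypothesis says that, for every closed ranked $N$,

$$N\lhd g\quad\text{implies}\quad\theta[x\mapsto N]\varphi_1\lhd G(g).\tag{1}$$

For $\mu$, let $N_\gamma=\theta(\mu^\gamma x.\varphi_1)$ and let $g$ be the least fixpoint of $G$. We prove $N_\gamma\lhd g$ by induction on $\gamma$. Take a test $(\tilde\alpha;\tilde w)$ with $N_\gamma\,\tilde\alpha$ live. Then $(\theta[x\mapsto N_{\gamma'}]\varphi_1)\,\tilde\alpha$ is live for some $\gamma'<\gamma$. Since $N_{\gamma'}\lhd g$, (1) gives $g\,\tilde w=G(g)\,\tilde w=\top$.

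For $\nu$, let $N=\theta(\nu x.\varphi_1)$. By (P2) there is a least $g$ with $N\lhd g$. The only reduct of $N\,\tilde\alpha$ is $(\theta[x\mapsto N]\varphi_1)\,\tilde\alpha$, so (1) gives $N\lhd G(g)$. By minimality, $g\sqsubseteq G(g)$. By the Knaster–Tarski theorem, $g$ is below the greatest fixpoint of $G$, and upward closure gives the claim. ∎

*Proof of Theorem 4.3.* If $\varphi^\flat$ is true, so is $\varphi$, by Lemma 4.4. Conversely, suppose $\varphi$ is true, and annotate each $\mu$ in it with $\Omega$. The result is ranked and true, hence live by Lemma 2.2. Its translation is $\varphi^\flat$, which is therefore true by Lemma 4.6. ∎

Together with Lemma 4.2, this proves Theorem 2.3(ii).

### 4.4. Making the Output $\nu$-Linear

In Lemma 4.5(b), the run leading to the call is finite, so least fixpoints suffice to check it. We use two copies of each predicate, one for these finite checks and one for the main run. This separation is familiar from pushdown model checking [4].

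For the first copy, let $\varphi^{\mathsf f}$ be obtained by replacing every $\nu$ by $\mu$ and applying $(\cdot)^\flat$. Its type $\tau^{\mathsf f}$ is $\tau^\flat$ with $\star_0$ throughout. For the second copy, put

$$\begin{gathered}
\star^\natural=\star_1,\qquad(\mathtt D\to\tau)^\natural=\mathtt D\to\tau^\natural,\qquad(\pi_\ell\to\tau)^\natural=\tau^\natural,\\
(\kappa\to\tau)^\natural=\kappa^{\mathsf f}\to\kappa^\natural\to\tau^\natural\quad\text{if }\mathrm{ord}(\kappa)\ge1 .
\end{gathered}$$

A full argument list $\tilde y$ for $\tau^\natural$ determines a list $\tilde y^{\mathsf f}$ for $\tau^{\mathsf f}$. To form it, keep the data arguments, insert $0,\tilde0$ at each order-0 position of $\tau$, and keep the first member of each pair.

Each predicate variable $x:\tau$ yields two variables, $x:\tau^{\mathsf f}$ and $\hat x:\tau^\natural$. For disjunctive formulas, define

$$\begin{aligned}
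x^\natural&=\hat x\\
(\lambda x^{\pi_\ell}.\varphi)^\natural&=[\delta_0/x,\ \delta_0/\hat x]\varphi^\natural\\
(\varphi\,\psi)^\natural&=\lambda\tilde y.\ \varphi^\natural\,\tilde y\lor\exists\tilde u.\,(\varphi^{\mathsf f}\,1\,\tilde u\,\tilde y^{\mathsf f}\land\psi^\natural\,\tilde u)&&(\psi:\pi_\ell)\\
(\lambda x^\kappa.\varphi)^\natural&=\lambda x.\lambda\hat x.\varphi^\natural&&(\mathrm{ord}(\kappa)\ge1)\\
(\varphi\,\psi)^\natural&=\varphi^\natural\,\psi^{\mathsf f}\,\psi^\natural&&(\psi:\kappa,\ \mathrm{ord}(\kappa)\ge1)\\
(\sigma x.\varphi)^\natural&=(\lambda x.\,\sigma\hat x.\varphi^\natural)\,(\sigma x.\varphi)^{\mathsf f}.
\end{aligned}$$

The other cases are homomorphic, and ordinal annotations are erased.

**Lemma 4.7.** Every disjunctive sentence $\varphi$ is equivalent to $\varphi^\natural$.

The proof builds on Lemmas 4.4–4.6 and is given in Appendix A.

*Proof of Theorem 2.3(iii).* By induction, $\varphi:\tau$ gives $\varphi^\natural:\tau^\natural$ under the rules of Definition 2.1. Indeed, the $\mathsf f$-translations are $\nu$-free and use only $\star_0$. Every left conjunct outside them is an atom or an application of an $\mathsf f$-translation. Every $\nu$ has a type $\tau^\natural$, which ends in $\star_1$.

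Both $\tau^{\mathsf f}$ and $\tau^\natural$ have order at most $\max(0,\mathrm{ord}(\tau)-1)$, and $|\tau^\natural|=O(|\tau|^2)$. Each clause uses the $\natural$-translation of each immediate subformula once. It adds at most one $\mathsf f$-translation, of size $O(|\varphi|^2)$, and $O(|\varphi|^2)$ other symbols. Finally, $\delta_0$ is substituted for $O(|\varphi|^2)$ variable occurrences in total. The output thus has size $O(|\varphi|^3)$ and is computable in polynomial time. Equivalence is Lemma 4.7. ∎

## 5. Applications

We first describe truth without ordinals. Along a run of a disjunctive sentence, give each fixpoint binder a *stamp*, initially $-1$. When step $i$ unfolds $\sigma x.\psi$, the copies substituted for $x$ receive stamp $i$ on their outermost binder. All other stamps are copied unchanged.

The *parent* of an unfolding step is the stamp of the binder it unfolds. A *thread* is an infinite sequence of unfolding steps, each the parent of the next. All steps of a thread have the same sign, so we speak of $\mu$-threads and $\nu$-threads.

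**Lemma 5.1.** Let $\varphi$ be a disjunctive sentence.

(a) Every infinite run of $\varphi$ has a thread.

(b) $\varphi$ is true iff it has a run that is successful or has a $\nu$-thread.

Characterizations of this kind are known [5, 10, 19]. Appendix B proves the form used here.

### 5.1. Linear-Time Properties

View a disjunctive sentence as a nondeterministic program, ignoring the signs of its fixpoints, and mark some of its guards. A run is *fair* if it passes marked guards infinitely often. The existence of an infinite run violating an $\omega$-regular specification takes this form after the usual product with a Büchi automaton [20]. The automaton state is passed as data, which does not change the order.

**Theorem 5.2.** From a marked program of order $n+1$, one can compute in polynomial time a $\nu$-linear sentence of order at most $n$ that, in every structure, is true iff the program has a fair run.

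*Proof.* By Theorem 2.3(iii), it suffices to construct a suitable disjunctive sentence of order $n+1$. We pass a flag $f$ that records whether a marked guard has been seen. Replace $\star$ by $\mathtt D\to\star$ in all types, which preserves their orders. Define $(\cdot)^+$ homomorphically, except that

$$\begin{aligned}
a^+&=\lambda f.\,\mathtt{false},&(\psi_1\lor\psi_2)^+&=\lambda f.\,\psi_1^+f\lor\psi_2^+f,\\
(\exists z.\psi)^+&=\lambda f.\,\exists z.\psi^+f,&(a\land\psi)^+&=\lambda f.\,a\land\psi^+f',\\
(\sigma x.\psi)^+&=\nu p.\mu q.[C(p,q)/x]\psi^+.
\end{aligned}$$

Here $f'$ is $1$ for a marked guard and $f$ otherwise, and

$$C(p,q):=\lambda\tilde y.\lambda f.\ q\,\tilde y\,f\lor(f=1\land p\,\tilde y\,0).$$

The sentence $\varphi^+\,0$ is disjunctive, has size $O(|\varphi|^2)$, and has no successful run. We show that it has a run with a $\nu$-thread iff $\varphi$ has a fair run.

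Put $P=(\sigma x.\psi)^+$ and $Q=\mu q.[C(P,q)/x]\psi^+$. Then

$$P\,\tilde\alpha\,f\longrightarrow Q\,\tilde\alpha\,f\longrightarrow([C(P,Q)/x]\psi^+)\,\tilde\alpha\,f .$$

Also, $C(P,Q)\,\tilde\alpha\,f$ reduces to $Q\,\tilde\alpha\,f$ or, when $f=1$, to $P\,\tilde\alpha\,0$. Call the second choice a *reset*.

Represent a configuration $\chi$ of $\varphi$ by $\chi^+f$, but translate each fixpoint with nonnegative stamp to $C(P,Q)$ instead of $P$. Each step of $\varphi$ then corresponds to a finite nonempty sequence of steps, and the only additional choices are the resets. So the infinite runs of $\varphi^+0$ correspond to infinite runs of $\varphi$ together with a choice of resets. A reset is allowed exactly when a marked guard has been passed since the previous reset, or since the start if there is none.

A $\nu$ is unfolded exactly at the resets and at the unfoldings of binders stamped $-1$. Unfolding $Q$ copies $P$ with its stamp. Hence the parent of a reset is its nearest proper ancestor, in the run of $\varphi$, at which a $\nu$ was unfolded. It follows that there is a $\nu$-thread iff some thread of the run of $\varphi$ contains infinitely many resets.

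Infinitely many resets imply fairness. Conversely, given a fair run, choose a thread by Lemma 5.1(a). Reset on this thread whenever allowed, and nowhere else. By fairness this happens infinitely often. Lemma 5.1(b) completes the proof. ∎

For $n=0$, a reduction of this kind is due to Kobayashi, Nishikawa, Igarashi and Unno [8]. The output is then in first-order fixpoint logic, for which solvers have been developed [8, 11].

### 5.2. Limits of the Correspondence

**Theorem 5.3.**

(a) No computable map from order-0 sentences to disjunctive sentences, of whatever order, preserves truth over $\mathbf Z$. Hence $\nu$-linearity cannot be dropped from Theorem 2.3(i).

(b) For each $n\ge1$ there is, over a suitable signature, a $\nu$-free sentence of order $n$ that is equivalent neither to a sentence of order less than $n$ nor to a disjunctive sentence of order at most $n$. Hence none of the order bounds in Theorem 2.3 can be lowered for $n\ge1$.

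*Proof.* (a) Over $\mathbf Z$, reduction is decidable, and runs and threads are sequences of finite objects. By Lemma 5.1(b), the set of true disjunctive sentences is $\Sigma^1_1$.

By Kleene's theorem [16, Chapter 16], there is a decidable relation $R\subseteq\mathbb N^2$ such that the set of $m$ from which no infinite $R$-path starts is $\Pi^1_1$-complete. Every recursively enumerable relation is Diophantine [13], so an existential formula $\zeta(x,y)$ defines the complement of $R$ in $\mathbb N^2$. Put

$$W=\mu w.\lambda x.\,\bigl(\nu v.\lambda y.\,(\zeta(x,y)\lor w\,y)\land v\,(y+1)\bigr)\,0 .$$

The inner fixpoint says that all $R$-successors of $x$ satisfy $w$. So, for $m\in\mathbb N$, the order-0 sentence $W\,m$ is true iff no infinite $R$-path starts at $m$. A map as in the statement would make this $\Pi^1_1$-complete set $\Sigma^1_1$, which is impossible.

(b) Charalambidis, Nomikos and Rondogiannis [6] proved that, for $k\ge2$, every language in $(k-1)$-EXPTIME is decided by a $k$-order Datalog program. The input word is presented as a finite structure of linear size. Such a program is a system of least fixpoint equations over atoms, application, $\land$, $\lor$ and $\exists$, and their order $k$ is our order $k-1$. Nesting the equations gives a $\nu$-free sentence. By the time hierarchy theorem, some $\nu$-free sentence $\varphi$ of order at most $n$ thus defines a language outside $(n-1)$-EXPTIME, where $0$-EXPTIME means polynomial time.

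On the other hand, a fixed sentence of order $m$ can be evaluated on finite structures in $m$-EXPTIME. To see this, first $\beta$-normalize it without unfolding fixpoints. Every application then has a variable or a fixpoint at its head. By induction from the root, all subformulas have types of order at most $m$. Values of these types are tables of $m$-fold exponential size, which also bounds the length of each fixpoint iteration. Recursive evaluation has constant nesting depth, so it takes $m$-fold exponential time.

Hence $\varphi$ has no equivalent of order less than $n$. By Theorem 2.3(ii), it has no disjunctive equivalent of order at most $n$. So $\varphi$ witnesses the optimality of part (i), and $\varphi^\#$ that of parts (ii) and (iii). ∎

## 6. Related Work

The closest work is that of Asada, Katsura and Kobayashi [2], which builds on translations between word and tree grammars [3]. Section 3 is a two-sorted version of their order-increasing translation and its proof. They also describe a call to a continuation by an existentially quantified value. Their order-decreasing translation uses a tuple of predicates to record which continuation is reached, and this duplicates argument types at every level. Ours does not record it: a run that succeeds through a captured continuation also makes the enclosing formula true, so one predicate suffices.

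Parys [14, 15] lowers the order of recursion schemes, for reachability and for parity conditions, by letting a player make declarations about trailing ground arguments. Our application clause has the same pattern of declaration and challenge, which goes back to Walukiewicz [22]. Parys treats two-player games without data, at exponential cost. Lemma 4.5 shows that, for one player, a flag and one tuple of data are a sufficient declaration even over infinite domains. These play the role of prophecy variables [1].

Kobayashi and Ong [9] showed that disjunctive parity automata save one exponential in the model checking of recursion schemes. That result concerns finite data. Kobayashi et al. [8] handle integers and linear-time properties for first-order recursive programs, while [2] handles all orders for may-reachability. Theorems 2.3 and 5.2 cover all orders and $\omega$-regular properties together.

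The lower bounds in Theorem 5.3 use known ingredients. The logical complexity of first-order fixpoint arithmetic was studied by Lubarsky [12], and that of logics for program verification by Tsukada [19]. A characterization of the exponential-time hierarchy related to [6] was recently given by Jin and Mathur [7].

## 7. Conclusion

We have shown that one-player games of order $n+1$ and $\nu$-linear games of order $n$ translate into each other in polynomial time, over any data domain and with no restriction on types or $\beta$-redexes. When the output need not be $\nu$-linear, a quadratic translation with two nontrivial clauses suffices. We have not implemented the translations, so their effect on existing solvers remains to be measured. We also leave open whether the size bounds can be made linear.

## Appendix A. Proof of Lemma 4.7

For a ranked formula $\psi$, let $\psi^\circ$ be the result of replacing every fixpoint binder by $\mu^\Omega$. Then $\psi^\circ$ is ranked, $(\psi^\circ)^\flat=\psi^{\mathsf f}$, and $(\cdot)^\circ$ commutes with substitution. For a ranked sentence $\chi$ we have:

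$$\text{if }\chi\text{ has a successful run, then }\chi^\circ\text{ is live.}\tag{2}$$

Indeed, erasing the annotations and changing $\nu$ to $\mu$ turns the run into a successful run of a sentence with the same value as $\chi^\circ$. Now apply both parts of Lemma 2.2(b).

Define $\preceq'$ and $\lhd'$ as in Section 4.3, with target type $\tau^\natural$ and the following table.

| $\kappa_i$ | $\preceq'$-test | $\lhd'$-test |
|---|---|---|
| $\mathtt D$ | $d$; $d$ | a closed term $e$; its value |
| $\pi_\ell$ | $\bot$; no argument | $\delta_0$; no argument |
| order $\ge1$ | $f$; $h,g$, where $h\preceq f$ and $g\preceq'f$ | $\psi$; $h,g$, where $\psi^\circ\lhd h$ and $\psi\lhd'g$ |

Properties (P1) and (P2) hold for these relations too. If $(\tilde v;\tilde w)$ is a $\preceq'$-test, then $(\tilde v;\tilde w^{\mathsf f})$ is a $\preceq$-test. If $(\tilde\alpha;\tilde w)$ is a $\lhd'$-test, then $(\tilde\alpha^\circ;\tilde w^{\mathsf f})$ is a $\lhd$-test.

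**Lemma A.1.** Suppose that $\rho'$ and $\rho$ agree on data variables, and that $\rho'(x)\preceq\rho(x)$ and $\rho'(\hat x)\preceq'\rho(x)$ for all predicate variables $x$. Then $[\![\varphi^\natural]\!]\rho'\preceq'[\![\varphi]\!]\rho$ for every disjunctive $\varphi$.

*Proof.* Replacing $\nu$ by $\mu$ can only decrease a value. So Lemma 4.4 and (P1) give, for every $\xi$,

$$[\![\xi^{\mathsf f}]\!]\rho'\preceq[\![\xi]\!]\rho.\tag{3}$$

We use induction on $\varphi$. Variables, the homomorphic cases and abstraction over an argument of order at least 1 follow from the definitions. For an application to such an argument, (3) and the induction hypothesis supply the required table entry. For $\lambda x^{\pi_\ell}.\varphi_1$, the source binds $x$ to $\bot$ and the target binds both $x$ and $\hat x$ to $\bot$, so the induction hypothesis applies.

Consider $\varphi_1\psi$ with $\psi:\pi_\ell$, and a test $(\tilde v;\tilde w)$. If the first target disjunct holds, the induction hypothesis gives $[\![\varphi_1]\!]\rho\,\bot\,\tilde v=\top$. If the second holds with witness $\tilde u$, then (3) gives $[\![\varphi_1]\!]\rho\,[\![\delta(1,\tilde u)]\!]\,\tilde v=\top$, and the induction hypothesis gives $[\![\psi]\!]\rho\,\tilde u=\top$. In both cases $[\![\varphi_1\psi]\!]\rho\,\tilde v=\top$ by monotonicity.

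Consider $\varphi=\sigma x.\varphi_1$. Let $F$ be the map defined by the source body, and put

$$f=[\![\varphi]\!]\rho,\qquad h=[\![\varphi^{\mathsf f}]\!]\rho',\qquad G(g)=[\![\varphi_1^\natural]\!]\rho'[x\mapsto h,\hat x\mapsto g].$$

By (3), $h\preceq f'$ for all $f'\sqsupseteq f$. For such $f'$, the induction hypothesis shows that $g\preceq'f'$ implies $G(g)\preceq'F(f')$. If $\sigma=\mu$, transfinite induction with $f'=f$ gives $\mu^\gamma G\preceq'f$. If $\sigma=\nu$, then $\nu^\gamma F\sqsupseteq f$ for all $\gamma$, and transfinite induction gives $\nu^\gamma G\preceq'\nu^\gamma F$. Take $\gamma=\Omega$. ∎

**Lemma A.2.** Suppose that $\theta z$ is a closed term of value $\rho(z)$ for each data variable $z$. Suppose also that $\theta x$ is closed and ranked, with $(\theta x)^\circ\lhd\rho(x)$ and $\theta x\lhd'\rho(\hat x)$, for each predicate variable $x$. Then $\theta\varphi\lhd'[\![\varphi^\natural]\!]\rho$ for every ranked $\varphi$.

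*Proof.* Lemma 4.6 gives, for every ranked $\xi$,

$$(\theta\xi)^\circ\lhd[\![\xi^{\mathsf f}]\!]\rho.\tag{4}$$

We use induction on $\varphi$. Variables, the homomorphic cases and abstraction are treated as in Lemma 4.6. For an order-0 abstraction we use $\delta_0\lhd\bot$ and $\delta_0\lhd'\bot$, which hold because $\delta_0\,\tilde e$ is never live. For an application to an argument of order at least 1, (4) and the induction hypothesis supply the table entry.

Consider $\varphi_1\psi$ with $\psi:\pi_\ell$, and a test $(\tilde\alpha;\tilde w)$ such that $(\theta\varphi_1)(\theta\psi)\,\tilde\alpha$ is live. Apply Lemma 4.5 to $(\theta\varphi_1)\,x\,\tilde\alpha$ and $\theta\psi$. In case (a), the hypothesis for $\varphi_1$ gives the first target disjunct.

In case (b), $(\theta\varphi_1)^\circ\,\delta(1,\tilde u)\,\tilde\alpha^\circ$ is live by (2). Then (4) gives $[\![\varphi_1^{\mathsf f}]\!]\rho\,1\,\tilde u\,\tilde w^{\mathsf f}=\top$. The hypothesis for $\psi$ gives $[\![\psi^\natural]\!]\rho\,\tilde u=\top$, so the second disjunct holds.

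Consider a fixpoint $\varphi$ with variable $x$ and body $\varphi_1$. Put $h=[\![\varphi^{\mathsf f}]\!]\rho$ and $G(g)=[\![\varphi_1^\natural]\!]\rho[x\mapsto h,\hat x\mapsto g]$. The induction hypothesis gives (1), with $\lhd'$ in place of $\lhd$, for all $N$ such that $N^\circ\lhd h$. The fixpoint arguments of Lemma 4.6 use (1) only for $N=\theta(\mu^\gamma x.\varphi_1)$ or $N=\theta(\nu x.\varphi_1)$. For these, $N^\circ=(\theta\varphi)^\circ\lhd h$ by (4). Both arguments therefore apply to $\lhd'$ unchanged. ∎

Now let $\varphi$ be a disjunctive sentence. If $\varphi^\natural$ is true, so is $\varphi$, by Lemma A.1. If $\varphi$ is true, annotating each $\mu$ with $\Omega$ gives a live ranked sentence, and Lemma A.2 shows that $\varphi^\natural$ is true. This proves Lemma 4.7. ∎

## Appendix B. Proof of Lemma 5.1

We first observe that a run has no $\sigma$-thread iff all its $\sigma$-binders can be annotated so that it remains a run. Given such annotations, the ordinals would decrease forever along a $\sigma$-thread. Conversely, if there is no $\sigma$-thread, the child relation on $\sigma$-steps is well founded. Annotate each $\sigma$-binder stamped $i\ge0$ with the rank of $i$, and those stamped $-1$ with an ordinal above all ranks. The two signs can be annotated independently.

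(a) By the observation, it suffices to show that a sentence with all binders annotated has no infinite run. We use Tait's method [18]. By induction on types, call a closed, fully annotated disjunctive formula $\psi$ *good* if $\psi\,\tilde\alpha$ has no infinite run for any full list $\tilde\alpha$ of good arguments. All closed data terms count as good.

We show by induction on a fully annotated $\psi$ that $\theta\psi$ is good whenever $\theta$ substitutes good arguments. Variables, atoms and applications are immediate. For a disjunction, guard, quantifier or abstraction, every reduct of $(\theta\psi)\,\tilde\alpha$ has the form $(\theta'\psi')\,\tilde\alpha'$. Here $\psi'$ is an immediate subformula and $\theta',\tilde\alpha'$ are good, so the induction hypothesis applies. The same holds for $\sigma^\gamma x.\psi'$, once an inner induction on $\gamma$ has shown that $\theta(\sigma^{\gamma'}x.\psi')$ is good for all $\gamma'<\gamma$.

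(b) Suppose $\varphi$ is true, and annotate each $\mu$ with $\Omega$. By Lemma 2.2(b), the result has a successful or an infinite run. Erase its annotations. If the run is infinite, it has no $\mu$-thread by the observation, so it has a $\nu$-thread by (a).

Suppose $\varphi$ is false, and take any run of it. Annotate each $\nu$ in $\varphi$ with $\Omega$. By Lemma 2.2(a), we can choose ordinals along the run so that every sentence on it is false. At a $\nu$-step some reduct is false, and at every other step all reducts are false. The run is therefore not successful, and by the observation it has no $\nu$-thread. ∎
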